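\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{Large and small leptonic mixing angles from zero--one textures
with a single neutrino mass scale}

\begin{abstract}
We consider Yukawa matrices in which every column, apart from its overall
strength, has entries that are either 0 or an $N$-th root of unity. With two
right-handed neutrinos sharing an off-diagonal mass, the strengths drop out
of all dimensionless neutrino observables. A texture with $N=30$ gives
$m_1=0$, $\Delta m^2_{21}/\Delta m^2_{31}=17-12\sqrt2$,
$\sin^2\theta_{12}=0.301$, $\sin^2\theta_{13}=0.0218$,
$\sin^2\theta_{23}=0.50$ and $\delta=198^\circ$. All five numbers lie within
the $1\sigma$ ranges of a December 2026 global fit, with only the overall
neutrino mass adjustable. The small reactor angle and the large solar angle
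arise from destructive and constructive interference of the same two
amplitudes. We also prove that, for hierarchical charged leptons, 18 is the
smallest even $N$ for which such textures reach the (rounded) $2\sigma$
ranges.
\end{abstract}

\noindent
The JUNO experiment has measured both neutrino mass splittings to about one
per cent and the solar angle to about two per cent \cite{juno}. Data of this
quality test the idea that lepton mixing reflects the pattern of the Yukawa
matrices and not the sizes of their entries. An early form of this idea is due
to Brahmachari \cite{brahm}, who built the lepton textures from zeros and
(signed) ones and obtained large and small angles by interference between two
rotations through $\pi/4$. That model needed three small symmetry breaking
parameters and a light sterile neutrino. It led to a small solar angle and to
atmospheric $\nu_\mu\to\nu_s$ oscillations, and its four-neutrino spectrum has
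since been excluded \cite{twotwo}. Here we keep the zero--one principle, allow
the ones to carry discrete phases, and dispense with both the sterile neutrino
and the breaking parameters.

The pattern to be explained is now the following. We write
$s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and
$r=\Delta m^2_{21}/\Delta m^2_{31}$. The global fit of Ref.~\cite{bari}
prefers normal ordering at $3.9\sigma$, and for that ordering it
gives\footnote{We have formed $r$ from
$\Delta m^2_{21}=7.465\times10^{-5}$~eV$^2$ and
$\Delta m^2_{31}=2.509\times10^{-3}$~eV$^2$, adding the errors in quadrature.}
\begin{equation}
\begin{array}{c|ccc}
 & \text{best fit} & 1\sigma & 2\sigma\\ \hline
r & 0.02975 & 0.02941-0.03009 & 0.02907-0.03043\\
s^2_{12} & 0.3047 & 0.2993-0.3104 & 0.2940-0.3160\\
s^2_{13} & 0.02218 & 0.02162-0.02273 & 0.02106-0.02328\\
s^2_{23} & 0.4908 & 0.4703-0.5383 & 0.4557-0.5594\\
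\delta & 213^\circ & 189^\circ-242^\circ & 166^\circ-296^\circ
\end{array}
\label{data}
\end{equation}
Can all five numbers follow from a texture with no continuous freedom?

Several models come close. The Littlest Seesaw \cite{king} has two free masses
once its phase is fixed, and its recent modular versions \cite{shang} have
three real parameters. Its $\mu\tau$ symmetric limit has a single scale, but
gives $s^2_{13}=0.0185$ \cite{nishi}. Krishnan, Harrison and Scott
\cite{khs} constructed mass matrices fixed up to a scale by a finite group.
These have a trimaximal second column, hence $s^2_{12}>1/3$, which is now
excluded. The closest work to ours in aim is a later fully constrained model
of Krishnan \cite{krishnan}, with one massless neutrino at leading
order.\footnote{As we recall it, this model keeps the first tribimaximal
column and may share the mass ratio (\ref{silver}). We have not rechecked
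these two points.} Any model that keeps the first tribimaximal column, as the
Littlest Seesaw does, has $s^2_{12}=1-2/(3c^2_{13})=0.318$, which is
$2.4\sigma$ too high. Separately, Alikhanov \cite{alikhanov} has noticed that
the data obey
\begin{equation}
\frac{1+\sqrt r}{1-\sqrt r}=\sqrt2 ,
\label{alik}
\end{equation}
and mass matrices satisfying this relation have been catalogued \cite{saad}.
We claim no priority for Eqn.~(\ref{alik}). What we add is a texture that
yields it together with all three angles and $\delta$. To our knowledge, no
earlier model with a single neutrino mass parameter lies inside all the
$1\sigma$ ranges (\ref{data}).

Two other inputs guide the construction. In the standard cosmological model
the sum of the neutrino masses is below $0.064$~eV \cite{desi}, barely above
the minimum allowed by oscillations. Searches for neutrinoless double beta
decay limit the $\nu_e\nu_e$ Majorana mass to $0.028$--$0.122$~eV, depending
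on the nuclear matrix element \cite{zen}, well below the $0.49$~eV of
Ref.~\cite{brahm}. Both bounds are met by a normal spectrum with one massless
state, which two right-handed neutrinos can provide \cite{minimal}.

We therefore take three lepton doublets $L$, a Higgs doublet $H$ with
expectation value $v$, and
\begin{align}
-{\cal L}={}&\bar LH\,(y_\tau X_\tau\,\tau_R+y_\mu X_\mu\,\mu_R+y_eX_e\,e_R)
\nonumber\\
&+\bar L\tilde H\,(y_1A\,\nu_{R1}+y_2B\,\nu_{R2})
+M\,\overline{\nu^c_{R1}}\,\nu_{R2}+{\rm h.c.}
\label{lag}
\end{align}
The five columns $X_\tau,X_\mu,X_e,A,B$ are vectors in generation space. Each
of their entries is either 0 or a power of $\xi=e^{2\pi i/N}$. We take $N$
even, so that the values $0,\pm1$ of Ref.~\cite{brahm} are always available.
Couplings of equal modulus and different phase go back to
Ref.~\cite{usy}. We assume no relation among the five strengths $y$.

Consider the charged leptons first. We take their three columns to be linearly
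independent, and $y_\tau\gg y_\mu\gg y_e$ are fitted to the three masses. Then
\begin{equation}
M_lM_l^\dagger=v^2\left(y_\tau^2X_\tau X_\tau^\dagger
+y_\mu^2X_\mu X_\mu^\dagger+y_e^2X_eX_e^\dagger\right).
\end{equation}
If $X_\tau$ has no zero, rephasing the doublets turns the leading term into
the democratic matrix \cite{fx,brahm}. In the hierarchical limit the
left-handed tau points along $X_\tau$, and the electron is orthogonal to both
$X_\tau$ and $X_\mu$. For neutrino mass eigenvectors $u_i$, the electron and
tau rows of the mixing matrix are therefore
\begin{equation}
U_{ei}=\frac{E\cdot u_i}{|E|},\qquad
U_{\tau i}=\frac{X_\tau^\dagger u_i}{|X_\tau|},\qquad
E\propto X_\tau\times X_\mu ,
\label{rows}
\end{equation}
where the dot and cross products involve no complex conjugation.

The corrections to this limit are small and calculable. For $y_e=0$ the
electron row is exact, and the other two rows are rotated into each other by
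an angle $\vartheta$. Let $\epsilon=m_\mu^2/m_\tau^2=0.00354$, and use the
orthonormal basis built from $X_\tau$ and then $X_\mu$. The ratio of the
off-diagonal element of $M_lM_l^\dagger$ to its second diagonal element has
modulus $k=|X_\tau^\dagger X_\mu|/|X_\tau\times X_\mu|$. Writing the same
ratio in terms of the eigenvalues gives
\begin{equation}
k\,(\tan^2\vartheta+\epsilon)=(1-\epsilon)\tan\vartheta ,
\label{corr}
\end{equation}
and we need the smaller root, $\vartheta\simeq k\epsilon$. With the electron
row fixed, the tau row is a point on a sphere with polar angle $2\theta_{23}$
and azimuth $\delta$, and this point moves through an arc $2\vartheta$. Thus
$s^2_{23}$ changes by at most $\vartheta$ and, to first order, $\delta$
changes by at most $2\vartheta/\sin2\theta_{23}$. Restoring $y_e$ adds
rotations of order $m_e^2/m_\mu^2\simeq2\times10^{-5}$, which we neglect.

Now we turn to the neutrinos. Let $a$ and $b$ be the unit vectors along $A$
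and $B$, with phases chosen so that $\rho=a^\dagger b\ge0$. Up to an overall
phase, the seesaw formula gives
\begin{equation}
M_\nu=m_0\,(ab^T+ba^T),\qquad m_0=\frac{v^2|y_1y_2|\,|A|\,|B|}{M}.
\end{equation}
The vectors $u_3=(b+a)/\sqrt{2+2\rho}$ and $u_2=(b-a)/\sqrt{2-2\rho}$ are
orthonormal, and substitution shows that
\begin{equation}
M_\nu=m_0\left[(1+\rho)\,u_3u_3^T-(1-\rho)\,u_2u_2^T\right].
\end{equation}
The vector $u_1$ orthogonal to $a$ and $b$ is massless, and
\begin{equation}
\sqrt r=\frac{m_2}{m_3}=\frac{1-\rho}{1+\rho}.
\label{ratio}
\end{equation}
This diagonalization is known \cite{gavela}. What matters here is that $y_1$,
$y_2$ and $M$ enter only through $m_0$. With a diagonal Majorana matrix, as in
the Littlest Seesaw, a relative strength and a relative phase would survive.
With Eqn.~(\ref{lag}), the directions of the columns determine the mass ratio
and the whole mixing matrix.

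We choose, with $\omega=e^{2\pi i/3}$,
\begin{equation}
A=(1,-1,0)^T,\qquad B=(1,\omega,\omega^2)^T .
\label{AB}
\end{equation}
Then $\rho^2=|1-\omega|^2/6=1/2$, so the two columns make an angle $\pi/4$.
Eqn.~(\ref{ratio}) becomes exactly Eqn.~(\ref{alik}):
\begin{equation}
\frac{m_2}{m_3}=3-2\sqrt2,\qquad r=17-12\sqrt2=0.02944 .
\label{silver}
\end{equation}
Setting $a=A/\sqrt2$ and $a_\perp=i(1,1,-2)^T/\sqrt6$, we have
$b=e^{i\pi/6}B/\sqrt3=(a+a_\perp)/\sqrt2$. Hence
\begin{equation}
u_1=\frac{(1,1,1)^T}{\sqrt3},\quad
u_2=-a\sin\frac\pi8+a_\perp\cos\frac\pi8,\quad
u_3=a\cos\frac\pi8+a_\perp\sin\frac\pi8 .
\label{u}
\end{equation}
Numerically,
\[
u_3=(0.65328+0.15623i,\;-0.65328+0.15623i,\;-0.31246i)^T .
\]

A toy example shows how one small and one large angle can emerge. Let $a_e$
and $b_e$ be the electron components of $a$ and $b$. Then
\begin{equation}
U_{e3}=\frac{b_e+a_e}{\sqrt{2+\sqrt2}},\qquad
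U_{e2}=\frac{b_e-a_e}{\sqrt{2-\sqrt2}} .
\end{equation}
Suppose both components have modulus $1/4$. If their relative phase is obtuse,
they interfere destructively in $U_{e3}$ and constructively in $U_{e2}$, and
the denominators enhance the contrast. A relative phase of $113^\circ$ gives
$|U_{e3}|^2=0.022$ and $|U_{e2}|^2=0.30$. The texture below realizes this
mechanism with $|a_e|=0.272$, $|b_e|=0.222$ and a relative phase of
$114^\circ$.

Take $N=30$, so that $\xi=e^{i\pi/15}$, and complete Eqn.~(\ref{AB}) with
\begin{equation}
(X_\tau,\;X_\mu,\;X_e)=
\begin{pmatrix}1&1&0\\ \xi^{12}&\xi^{13}&1\\ \xi&\xi^{6}&0\end{pmatrix}.
\label{thirty}
\end{equation}
The cross product is
$(\xi^{18}-\xi^{14},\,\xi-\xi^6,\,\xi^{13}-\xi^{12})$. Removing a common
factor leaves
\begin{equation}
E=\left(e^{-i30^\circ}\sin24^\circ,\ \tfrac12,\ e^{-i72^\circ}\sin6^\circ\right),
\qquad |E|^2=0.42636 .
\end{equation}
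With Eqn.~(\ref{u}) we find
\begin{align*}
E\cdot u_1&=0.51069-0.17481i, & E\cdot u_3&=-0.09582-0.00980i,\\
X_\tau^\dagger u_1&=0.67500-0.45940i, & X_\tau^\dagger u_3&=1.20866+0.10820i .
\end{align*}
Eqn.~(\ref{rows}) then gives $|U_{e1}|^2=0.68338$, $|U_{e3}|^2=0.02176$,
$|U_{\tau1}|^2=2/9$ and $|U_{\tau3}|^2=0.49086$. In the standard
parametrization $|U_{e3}|=s_{13}$, $|U_{e1}|=c_{12}c_{13}$,
$|U_{\tau3}|=c_{23}c_{13}$, and
\begin{equation}
U_{e1}U_{\tau3}U_{e3}^*U_{\tau1}^*+|U_{e1}U_{\tau3}|^2\frac{s^2_{13}}{c^2_{13}}
=s_{12}c_{12}s_{23}c_{23}s_{13}c^2_{13}\,e^{i\delta}.
\end{equation}
The left-hand side equals $-0.03151-0.01016i$. We arrive at our main result,
\begin{equation}
\boxed{\;\begin{gathered}
r=0.02944,\qquad s^2_{12}=0.3014,\qquad s^2_{13}=0.02176,\\
s^2_{23}=0.498,\qquad \delta=198^\circ .
\end{gathered}\;}
\label{main}
\end{equation}
Here $k=2.07$, and Eqn.~(\ref{corr}) gives $\vartheta<0.0075$. The physical
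muon mass therefore moves $s^2_{23}$ by less than $0.008$ and $\delta$ by less
than $1^\circ$. All five predictions lie within the $1\sigma$ ranges
(\ref{data}), with or without this correction. In the independent NuFit~7.0
analysis \cite{nufit} (its ATM-IC23 variant), four of them are within
$1\sigma$ and $s^2_{13}$ is $1.1\sigma$ low.

It is natural to ask whether coarser phases would do. With $N=18$, the same
$A$, $B$ and $X_e$, and
\begin{equation}
X_\tau=(1,\xi^{11},1)^T,\qquad X_\mu=(1,\xi^7,\xi^{11})^T,
\label{eighteen}
\end{equation}
we obtain $E=(\tfrac12,\,\sin70^\circ,\,e^{i70^\circ}\sin40^\circ)$,
$|E|^2=1.54620$ and
\begin{align*}
E\cdot u_1&=0.95814+0.34873i, & E\cdot u_3&=-0.09851+0.15623i,\\
X_\tau^\dagger u_1&=0.71242+0.37111i, & X_\tau^\dagger u_3&=1.05330-0.69583i .
\end{align*}
The mass ratio is unchanged, and
\begin{equation}
s^2_{12}=0.3124,\qquad s^2_{13}=0.02206,\qquad s^2_{23}=0.457,\qquad
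\delta=201^\circ ,
\end{equation}
with $\vartheta<0.0025$. These values lie in the box
\begin{equation}
\begin{gathered}
0.0290\le r\le0.0305,\qquad 0.294\le s^2_{12}\le0.316,\\
0.0210\le s^2_{13}\le0.0233,\qquad 0.45\le s^2_{23}\le0.56,\qquad
165^\circ\le\delta\le297^\circ ,
\end{gathered}
\label{box}
\end{equation}
which consists of the $2\sigma$ ranges rounded outwards. We now prove that
\emph{for even $N\le16$, no choice of the five columns gives normal ordering
and predictions inside this box in the hierarchical limit}.

Suppose such a choice exists. From Eqns.~(\ref{ratio}) and (\ref{box}),
\begin{equation}
\begin{gathered}
0.493<\rho^2<0.503,\qquad 0.668<|U_{e1}|^2<0.692,\\
1.289<3|U_{\tau3}|^2<1.616 .
\end{gathered}
\label{b1}
\end{equation}
We also have
\[
|U_{\tau1}|^2=s^2_{12}s^2_{23}+c^2_{12}c^2_{23}s^2_{13}
-2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta .
\]
Inside the box the second term is below $0.0091$, the coefficient of
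$\cos\delta$ has modulus below $0.071$, and $\cos\delta\le0.454$. Therefore
\begin{equation}
0.294\,s^2_{23}-0.033\le|U_{\tau1}|^2\le0.316\,s^2_{23}+0.081 ,
\label{b2}
\end{equation}
and in particular $0.099\le|U_{\tau1}|^2\le0.258$. We shall use only these
bounds and the ranges of $s^2_{13}$, none of which depends on the sign of
$\delta$. We are thus free to conjugate all the columns at once.

We first determine the neutrino columns. If $A$ and $B$ vanish in the same
row, then $u_1$ is a coordinate vector and
$|U_{\tau1}|^2\in\{0,\frac13,\frac12,1\}$, contradicting Eqn.~(\ref{b2}).
Otherwise $\rho^2\in\{0,\frac14,\frac13\}$, unless one column has three
nonzero entries and the other has at least two.

Suppose both have three. Then $9\rho^2=|S|^2$, where $S$ is a sum of three
$N$-th roots of unity, and we need $4.43<|S|^2<4.53$. Since $|S|>1$, the three
roots span an arc of length $\Lambda<180^\circ$. Moving the middle root from an
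end of the arc to its centre shows that
\[
5+4\cos\Lambda\le|S|^2\le\left(1+2\cos\tfrac\Lambda2\right)^2 .
\]
This forces $96^\circ<\Lambda<113^\circ$. Such an arc exists only for $N=10$
(three steps), $N=14$ (four steps) and $N=16$ (five steps). The possible
values of $|S|^2$ are respectively $\{3.76,4.62\}$, $\{4.11,4.80,5.05\}$ and
$\{3.47,4.08,4.41\}$, and none is allowed.

So one column, say $A$, has exactly two nonzero entries. Then
$\rho^2=(1+\cos\varphi)/3$, where $\varphi$ is a multiple of $360^\circ/N$, and
we need $59^\circ<|\varphi|<62^\circ$. Hence $|\varphi|=60^\circ$ and $N$ is 6
or 12. It suffices to treat $N=12$. Permuting and rephasing the doublets, and
conjugating if necessary, brings $A$ and $B$ to the form (\ref{AB}). That form
is preserved, up to phases, by conjugation combined with the exchange of rows
1 and 2. We call this operation the mirror.

Next we determine $X_\tau$. A single nonzero entry gives $|U_{\tau1}|^2=1/3$,
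which is excluded. With two nonzero entries, Eqn.~(\ref{b2}) requires their
ratio to be $\omega$ or $\omega^2$. Up to the mirror, the candidates are
$(0,1,\omega)$, $(1,\omega^2,0)$, $(0,1,\omega^2)$ and $(1,\omega,0)$. They
give $3|U_{\tau3}|^2=1.43,\,1.43,\,0.37,\,2.49$, so only the first two remain.

With three nonzero entries we write
$X_\tau\propto(e^{i\Delta},e^{-i\Delta},e^{-i\kappa})^T$. Here
$-90^\circ<\Delta\le90^\circ$, both $2\Delta$ and $\Delta+\kappa$ are multiples
of $30^\circ$, and the mirror lets us take $0\le\kappa\le180^\circ$.
Eqn.~(\ref{u}) gives
\[
9|U_{\tau1}|^2=|2\cos\Delta+e^{i\kappa}|^2,\qquad
3|U_{\tau3}|^2=|g-0.3125\,e^{i\kappa}|^2 ,
\]
with $g=0.3125\cos\Delta-1.3066\sin\Delta$. For
$-15^\circ\le\Delta\le45^\circ$ we have $|g|<0.71$, and $|U_{\tau3}|$ is too
small. For the other seven values of $\Delta$, the cases that satisfy the last
bound in Eqn.~(\ref{b1}) are as follows (angles in degrees):
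\[
\begin{array}{rr|ccc}
\Delta&\kappa&g&3|U_{\tau3}|^2&9|U_{\tau1}|^2\\ \hline
90&120&-1.307&1.40&1\\
75&105&-1.181&1.30&1\\
60&30&-0.975&1.58&3.73\\
60&60&-0.975&1.35&3\\
-30&150&0.924&1.45&1\\
-30&180&0.924&1.53&0.54\\
-45&105&1.145&1.59&2.27\\
-60&60&1.288&1.35&3\\
-75&45&1.343&1.31&2
\end{array}
\]
Eqn.~(\ref{b2}) at once removes the rows ending in $3.73$, $3$ and $0.54$. The
rows ending in 1 have $s^2_{23}>0.504$, which requires
$9|U_{\tau1}|^2>1.03$. The row ending in $2.27$ has $s^2_{23}<0.458$, which
requires $9|U_{\tau1}|^2<2.04$. Only the last row survives. It remains to show
that none of the three surviving columns admits a suitable $X_\mu$.

For the two columns with a zero, $E$ may be a coordinate vector, but this
gives $|U_{e1}|^2=1/3$. Otherwise $E\cdot X_\tau=E\cdot X_\mu=0$ determines
$E$ in terms of a number $z$ that is a sum of at most two twelfth roots of
unity. The possible moduli of $z$ are $0$, $2\sin15^\circ$, $1$, $\sqrt2$,
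$\sqrt3$, $2\cos15^\circ$ and $2$. For the moduli $2\sin15^\circ$ and
$2\cos15^\circ$, $\arg z$ is an odd multiple of $15^\circ$. For modulus 2 it
is a multiple of $30^\circ$.

For $X_\tau=(0,1,\omega)^T$ we have $E=(z,1,e^{i\pi/3})$ and
\[
|U_{e3}|^2=\frac{|(0.6533+0.1562i)\,z-0.3827|^2}{2+|z|^2}.
\]
This exceeds $0.027$ for $z=0$ and for $|z|\ge1$, so $|z|=2\sin15^\circ$. Then
\[
|U_{e1}|^2=\frac{3.268+1.793\cos(\arg z-30^\circ)}{6.804},
\]
which is either $0.735$ or at most $2/3$. Both are excluded by
Eqn.~(\ref{b1}).

For $X_\tau=(1,\omega^2,0)^T$ we have $E=(e^{i\pi/6},e^{-i\pi/6},z)$ and
\[
|U_{e3}|^2=\frac{|0.9239-0.3125\,z|^2}{2+|z|^2}.
\]
This exceeds $0.029$ for $|z|\le\sqrt3$ and exceeds $0.024$ for
$|z|=2\cos15^\circ$. For $|z|=2$ it equals $0.015$ or exceeds $0.04$. All these
values are outside the box.

Finally take $(\Delta,\kappa)=(-75^\circ,45^\circ)$. The three numbers
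$E_jX_{\tau j}$ are proportional to the differences of the three ratios
$X_{\mu j}/X_{\tau j}$. We write them as $(1,-1-w,w)$, allowing $w=\infty$.
Then
\[
|U_{e3}|^2=\frac{|0.0364+0.9239\,we^{-i75^\circ}|^2}{2(1+{\rm Re}\,w+|w|^2)},
\qquad
|U_{e1}|^2=\frac{|1.932+1.732\,we^{-i15^\circ}|^2}{6(1+{\rm Re}\,w+|w|^2)} .
\]
The bound $|U_{e3}|^2\le0.0233$ requires $|w|<0.32$, and $w=0$ is excluded
because it gives $|U_{e1}|^2=0.622$. If $X_\mu$ has a zero, or if two of the
ratios coincide, every nonzero $w$ has $|w|\ge1/2$. The ratios must therefore
form a triangle inscribed in the unit circle, whose angles are multiples of
$15^\circ$. By the law of sines, $0<|w|<0.32$ leaves only
\[
w=\frac{\sin15^\circ}{\sin\alpha}\,e^{\pm i(\alpha+15^\circ)},\qquad
\alpha=60^\circ,\,75^\circ,\,90^\circ,\,105^\circ,\,120^\circ .
\]
The upper sign gives $|U_{e3}|^2=0.042,\,0.037,\,0.037,\,0.040,\,0.050$. The
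lower sign gives $|U_{e1}|^2=0.57,\,0.54,\,0.51,\,0.48,\,0.43$. All ten are
excluded, and the proof is complete. In particular, the entries $0,\pm1$
cannot suffice in Eqn.~(\ref{lag}), and Eqn.~(\ref{eighteen}) has the smallest
possible even $N$.

Each of our columns can be singled out by a symmetry. A column $X$ without
zeros spans the only invariant direction of $DPD^{-1}$, where
$D={\rm diag}(X)$ and $P$ permutes the generations cyclically. Likewise $A$
spans the only invariant direction of minus the exchange of rows 1 and 2, and
$X_e$ that of ${\rm diag}(-1,1,-1)$. All these matrices belong to the finite
group $\Delta(6N^2)$ \cite{delta}. The columns are thus natural candidates for
vacuum alignments of separate triplet scalars, in the manner of
Ref.~\cite{king}. The off-diagonal Majorana mass corresponds to giving
$\nu_{R1}$ and $\nu_{R2}$ opposite lepton numbers, with the symmetry broken by
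one Yukawa column \cite{gavela}. We have not constructed a scalar potential
that selects these alignments.

The exponents in Eqn.~(\ref{thirty}) were chosen, among many possibilities, by
comparison with the data, and we do not claim that they are unique. The
present agreement is therefore not statistical evidence for the texture. Its
value is that nothing is left to readjust. Fixing $m_0$ from
$\Delta m^2_{31}$ gives
\begin{equation}
(m_1,m_2,m_3)=(0,\;8.59,\;50.1)~{\rm meV},\qquad \sum_im_i=58.7~{\rm meV},
\end{equation}
consistent with the cosmological bound. The $\nu_e\nu_e$ Majorana mass is
\begin{equation}
m_{\beta\beta}=2m_0|a_eb_e|=3.55~{\rm meV},
\end{equation}
so a signal of light Majorana neutrino exchange at present double beta decay
sensitivities would refute the model. So would inverted ordering, or a
departure from Eqn.~(\ref{main}) in improved oscillation data. A measurement
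of $s^2_{12}$ to half a per cent would separate the two textures
(\ref{thirty}) and (\ref{eighteen}). These are tree-level predictions. We
assume Standard Model running below $M$, whose effect on the angles and mass
ratio of a hierarchical spectrum is negligible at this accuracy \cite{rge}.

To conclude, Yukawa columns with entries of modulus 0 or 1 can account for the
large and small leptonic mixing angles with no continuous dimensionless
parameter in the neutrino sector. An off-diagonal mass for two right-handed
neutrinos removes the dependence on the coupling strengths. The angle $\pi/4$
between the two neutrino columns fixes $m_2/m_3=3-2\sqrt2$, and interference
between their electron components makes $\theta_{13}$ small and $\theta_{12}$
large. Thirtieth roots of unity in the charged lepton columns bring all five
dimensionless oscillation observables within the $1\sigma$ ranges
(\ref{data}). Among even orders, eighteenth roots are the coarsest that reach
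the box (\ref{box}). The charged lepton masses and the overall neutrino mass
remain inputs.

\end{document}
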